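\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ER}{\mathcal E_R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Minimality of the degree-one vortex]
{A Short Solution of Brezis' Open Problem 2.2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Liu, Wei and Yang that, for
every $\varepsilon>0$, the radial vortex is the unique minimizer of the
Ginzburg--Landau energy in the unit disk with boundary value $x$. Like them,
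we compare the profile $f$ in the disk with the profile $F$ in the plane.
The new step is to leave the circular mean of a competitor unchanged and to
multiply only the rest by $F/f$. The comparison of the energies then follows
from Wirtinger's inequality and one completed square, and the only relation
needed between the profiles is $F<f$.
\end{abstract}

\maketitle

\section{Introduction}

Ginzburg and Landau described a superconductor by a complex order parameter
\cite{GL}. Its vortices are zeros around which the phase winds. The simplest
setting for their study omits the magnetic field and forces a zero through
the degree of the boundary value; see the monographs \cite{BBH,PR}. This
paper concerns a single vortex in a disk.

We identify $\R^2$ with $\C$, write $B_s=\{|x|<s\}$, and use polar
coordinates $x=re^{i\theta}$. Let $H^1_g(B_1;\C)$ be the set of maps in
$H^1(B_1;\C)$ with trace $g(x)=x$ on $\partial B_1$. For $\varepsilon>0$,
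consider
\[
 E_\varepsilon(u)=\frac12\int_{B_1}|\nabla u|^2\dd x
 +\frac1{4\varepsilon^2}\int_{B_1}(1-|u|^2)^2\dd x .
\]
In this class $E_\varepsilon$ has exactly one critical point of the form
$U_\varepsilon=f_\varepsilon(r)e^{i\theta}$ with $f_\varepsilon>0$ on $(0,1]$.
Open Problem~2.2 in Brezis' list \cite{Brezis} asks whether $U_\varepsilon$
is a minimizer for every $\varepsilon$.

For large $\varepsilon$ this follows from convexity, and for small
$\varepsilon$ it was proved by Pacard--Rivi\`ere \cite{PR}. Lieb--Loss
\cite{LL} and Mironescu \cite{M95} showed that $U_\varepsilon$ is always
stable. In the whole plane, the degree-one vortex minimizes the energy under
compactly supported perturbations, by work of Mironescu \cite{M96} and
Sandier \cite{Sandier}.

The problem was solved by Chen--Liu--Wei--Yang \cite{CLWY}, who had the idea
of transferring the whole-plane result to the disk. They multiply a
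competitor by the quotient of the two radial profiles. This leaves a
quadratic form whose zero Fourier mode has no evident sign. They prove its
positivity by a Picone identity, several first-zero arguments, and a check
of sixty Bernstein coefficients. Ignat--Nguyen \cite{IN} extended the theorem
to balls of every dimension; dimensions $n\ge7$ had been treated in
\cite{INSZ}. They reach the same form and establish its sign by interpolating
between the profiles and proving refined differential inequalities for them.
According to \cite[Section~1]{CLWY2}, Deng--Li--Liu--Ma have proved the
stronger statement that $U_\varepsilon$ is the only critical point. We have
not seen their argument, and we do not use or reprove that statement.

Our purpose is to prove the following theorem without any analysis of the
zero mode.

\begin{theorem}[{\cite[Theorem~1.1]{CLWY}}]\label{main}
Let $\varepsilon>0$ and $u\in H^1_g(B_1;\C)$. Then
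$E_\varepsilon(u)\ge E_\varepsilon(U_\varepsilon)$, and equality holds if
and only if $u=U_\varepsilon$ almost everywhere.
\end{theorem}

Here is the idea. Rescale to the disk of radius $R=1/\varepsilon$, and call
the rescaled energy $\ER$. Let $U=fe^{i\theta}$ be the radial solution in
$B_R$ and $V=Fe^{i\theta}$ the one in the plane. Given a competitor $u$, let
$m(r)$ be its mean on the circle of radius $r$. In place of the map $(F/f)u$
used in \cite{CLWY,IN}, we take
\begin{equation}\label{new}
 \widetilde u=m+\frac Ff\,(u-m).
\end{equation}
Since $m(R)=0$, this map agrees with $V$ on $\partial B_R$. We show that
\[
 \ER(u)-\ER(U)\ \ge\ \ER(\widetilde u)-\ER(V)\ \ge\ 0 .
\]
The second inequality is the minimality of $V$. In the first, the energy of
$m$ appears on both sides and cancels. What remains of the quadratic part
involves only a function of mean zero, so Wirtinger's inequality applies.
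What remains of the quartic part is a polynomial in the profile, and this
polynomial is nondecreasing.

The comparison with $V$ is due to \cite{CLWY}. The expansion of the energy
and the factoring out of the profile are standard, and we arrange them as in
\cite{INSZ,IN}. The new ingredients are the map \eqref{new} and the
monotonicity \eqref{mono}.

Sections~\ref{sec2} and~\ref{sec3} contain the proof. Like \cite{CLWY,IN},
they take the classical minimality of $V$ as known. We also include a short
proof of that fact in Appendix~\ref{app}, so that the paper as a whole
depends only on basic properties of the profiles and standard elliptic
theory.

\section{The circular mean and the comparison of energies}\label{sec2}

In this section we compare the two energies for smooth perturbations
supported away from the origin. We first order the profiles. We then write
the excess energy in a form that is monotone in the profile.

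Put $R=1/\varepsilon$. The dilation $u\mapsto u(\varepsilon\,\cdot)$ turns
$E_\varepsilon$ and $H^1_g(B_1;\C)$ into
\begin{gather*}
 \ER(u)=\int_{B_R}\Big(\frac12|\nabla u|^2+\frac14(1-|u|^2)^2\Big)\dd x,\\
 \Acal_R=\{u\in H^1(B_R;\C):u=e^{i\theta}\text{ on }\partial B_R\}.
\end{gather*}
We write $a\cdot b=\operatorname{Re}(a\bar b)$, and subscripts $r,\theta$
denote derivatives. The radial equation is
\begin{equation}\label{ode}
 p''+\frac{p'}r-\frac p{r^2}+(1-p^2)p=0,\qquad p(0)=0 .
\end{equation}
We use the following classical facts \cite{HH,PR}. Equation \eqref{ode} has
a unique positive solution $f$ on $(0,R]$ with $f(R)=1$, and a unique
positive solution $F$ on $(0,\infty)$ with $F(\infty)=1$. Near the origin,
each is $r$ times a positive analytic function of $r^2$. Moreover $F<1$ and
$F'>0$. Thus $U=fe^{i\theta}$ and $V=Fe^{i\theta}$ are smooth solutions of
$-\Delta u=(1-|u|^2)u$, and $U$ is the dilation of $U_\varepsilon$.

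The whole-plane result reads as follows; see also Appendix~\ref{app}.

\begin{theorem}[Mironescu \cite{M96}, Sandier \cite{Sandier}]\label{plane}
For every $R>0$ and every $w\in C_c^\infty(B_R;\C)$, one has
$\ER(V+w)\ge\ER(V)$.
\end{theorem}

We need only one relation between the profiles. It is well known, and we
recall a proof.

\begin{lemma}\label{order}
We have $F<f$ on $(0,R]$.
\end{lemma}

\begin{proof}
Let $k=f/F$, which is smooth on $[0,R]$. By \eqref{ode},
$(rF^2k')'=rF^4k(k^2-1)$, and hence
\[
 \big((k-1)\,rF^2k'\big)'=rF^2(k')^2+rF^4k(k+1)(k-1)^2 .
\]
If $k(r_0)=1$ for some $r_0\in(0,R]$, integration over $(0,r_0)$ gives
$k=1$ on that interval. Uniqueness for the ODE then gives $f=F$ on $(0,R]$,
although $f(R)=1>F(R)$. So $k-1$ has no zero in $(0,R]$, and it is positive
at $R$.
\end{proof}

We now separate a competitor from its mean. Let
$\langle\varphi\rangle(r)=\frac1{2\pi}\int_0^{2\pi}\varphi(re^{i\theta})\dd\theta$,
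regarded as a radial function on the disk. For $u\in\Acal_R$, define
\begin{equation}\label{mz}
 m=\langle u\rangle,\qquad z=\frac{u-m}f,\qquad \zeta=z-e^{i\theta}.
\end{equation}
Then $u=m+fz$, $\widetilde u=m+Fz$, and
$\langle z\rangle=\langle\zeta\rangle=0$. Let
$\Tcal=C_c^\infty(B_R\setminus\{0\};\C)$. If $u-U\in\Tcal$, then
$m=\langle u-U\rangle$ and $\zeta=(u-U-m)/f$ also belong to $\Tcal$.

At each point of the punctured disk, put $s=|z|^2-1$ and $t=m\cdot z$, and
consider the polynomial
\[
 \Phi(\lambda)=\lambda^2(\lambda s+2t)^2+2\lambda^2|m|^2|z|^2 .
\]
The next identity holds for both profiles, with the same $m$, $\zeta$ and
$\Phi$.

\begin{lemma}\label{identity}
Let $u\in U+\Tcal$ and $p\in\{f,F\}$. Then
\begin{equation}\label{id}
\begin{aligned}
 \ER(m+pz)-\ER(pe^{i\theta})
 ={}&\int_{B_R}\Big(\frac12|\nabla m|^2-\frac12|m|^2+\frac14|m|^4\Big)\dd x\\
 &+\frac12\int_{B_R}p^2\Big(|\nabla\zeta|^2-\frac{|\zeta|^2}{r^2}\Big)\dd x
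 +\frac14\int_{B_R}\Phi(p)\dd x .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $m+pz=pe^{i\theta}+w$, where $w=m+p\zeta\in\Tcal$. Since
$pe^{i\theta}$ solves the Ginzburg--Landau equation, the left side of
\eqref{id} equals
\begin{equation}\label{expand}
 \frac12\int_{B_R}\big(|\nabla w|^2-(1-p^2)|w|^2\big)\dd x
 +\frac14\int_{B_R}\big(|m+pz|^2-p^2\big)^2\dd x .
\end{equation}
In the first integral the cross terms between $m$ and $p\zeta$ vanish,
because $m$ is radial and $p\zeta$ has mean zero on every circle.
Integration by parts gives
$\int|\nabla(p\zeta)|^2=\int(p^2|\nabla\zeta|^2-p\,\Delta p\,|\zeta|^2)$,
and $-\Delta p=(1-p^2)p-p/r^2$ by \eqref{ode}. Hence the first term of
\eqref{expand} is
\[
 \frac12\int_{B_R}\big(|\nabla m|^2-|m|^2+p^2|m|^2\big)\dd x
 +\frac12\int_{B_R}p^2\Big(|\nabla\zeta|^2-\frac{|\zeta|^2}{r^2}\Big)\dd x .
\]
For the second term, note that $|m+pz|^2-p^2=|m|^2+p(ps+2t)$ and
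$\langle t\rangle=m\cdot\langle z\rangle=0$. Therefore
\begin{align*}
 \big\langle(|m+pz|^2-p^2)^2\big\rangle
 &=|m|^4+2p^2|m|^2\langle s\rangle+p^2\big\langle(ps+2t)^2\big\rangle\\
 &=|m|^4-2p^2|m|^2+\langle\Phi(p)\rangle .
\end{align*}
On adding the two contributions, the terms $p^2|m|^2$ cancel and we obtain
\eqref{id}.
\end{proof}

The first integral in \eqref{id} does not depend on $p$. The other two can
only increase when $F$ is replaced by $f$, as we now check.

\begin{proposition}\label{compare}
For every $u\in U+\Tcal$,
\begin{equation}\label{gap}
 \ER(u)-\ER(U)\ge
 \int_{B_R}(f^2-F^2)\Big(\frac12|z_r|^2+\frac38|m|^2|z|^2\Big)\dd x .
\end{equation}
\end{proposition}

\begin{proof}
Subtracting \eqref{id} for $p=F$ from \eqref{id} for $p=f$ gives
\begin{equation}\label{diff}
\begin{aligned}
 \ER(u)-\ER(U)={}&\ER(\widetilde u)-\ER(V)
 +\frac14\int_{B_R}\big(\Phi(f)-\Phi(F)\big)\dd x\\
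 &+\frac12\int_{B_R}(f^2-F^2)
 \Big(|z_r|^2+\frac{|\zeta_\theta|^2-|\zeta|^2}{r^2}\Big)\dd x .
\end{aligned}
\end{equation}
Since $\widetilde u-V=m+F\zeta\in\Tcal$, Theorem~\ref{plane} gives
$\ER(\widetilde u)\ge\ER(V)$. Since $\langle\zeta\rangle=0$, Wirtinger's
inequality gives $\langle|\zeta_\theta|^2\rangle\ge\langle|\zeta|^2\rangle$,
and the weight $f^2-F^2$ is radial and positive by Lemma~\ref{order}.
Finally, $t^2\le|m|^2|z|^2$, so for $\lambda\ge0$,
\begin{equation}\label{mono}
\begin{aligned}
 \Phi'(\lambda)
 &=4\lambda\big(\lambda^2s^2+3\lambda st+2t^2+|m|^2|z|^2\big)\\
 &=4\lambda\Big(\big(\lambda s+\tfrac32t\big)^2+|m|^2|z|^2-\tfrac14t^2\Big)
 \ge3\lambda|m|^2|z|^2 .
\end{aligned}
\end{equation}
Integrating from $F$ to $f$ yields
$\Phi(f)-\Phi(F)\ge\frac32(f^2-F^2)|m|^2|z|^2$. Inserting these three
inequalities into \eqref{diff} proves \eqref{gap}.
\end{proof}

\section{Global minimality and uniqueness}\label{sec3}

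It remains to pass to arbitrary competitors. The integrand in \eqref{gap} is
nonnegative, so a neighborhood of the origin can simply be discarded. The
same estimate then settles the case of equality.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u\in\Acal_R$, and define $m$ and $z$ by \eqref{mz}. A point has zero
capacity in the plane, so $\Tcal$ is dense in $H^1_0(B_R;\C)$. Choose
$u_j\in U+\Tcal$ with $u_j\to u$ in $H^1$, hence in $L^4$. Then
$\ER(u_j)\to\ER(u)$.

Let $m_j,z_j$ correspond to $u_j$, and fix an annulus
$A_\delta=\{\delta<|x|<R\}$ with $0<\delta<R$. The circular mean is an
average of rotations, so it is bounded on $H^1$. Also, $1/f$ is smooth on
$\overline{A_\delta}$. Hence $m_j\to m$ and $z_j\to z$ in $H^1(A_\delta)$
and in $L^4(A_\delta)$. In particular, $z$ has trace $e^{i\theta}$ on
$\partial B_R$. Apply \eqref{gap} to $u_j$, restrict the integral to
$A_\delta$, and let $j\to\infty$. This gives
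\[
 \ER(u)-\ER(U)\ge
 \int_{A_\delta}(f^2-F^2)\Big(\frac12|z_r|^2+\frac38|m|^2|z|^2\Big)\dd x\ge0 .
\]

Suppose that $\ER(u)=\ER(U)$. Since $f>F$ and $\delta$ is arbitrary, we have
$z_r=0$ and $|m||z|=0$ almost everywhere. The first identity and the trace
of $z$ give $z=e^{i\theta}$. The second then gives $m=0$. Thus $u=m+fz=U$.
The converse is clear, and scaling back to $B_1$ completes the proof.
\end{proof}

\begin{remark}
The same argument gives the theorem of Ignat--Nguyen \cite{IN} for
$\R^n$-valued maps on the unit ball of $\R^n$, $n\ge3$. Replace
$e^{i\theta}$ by $x/|x|$, the coefficients $1/r$ and $1/r^2$ in \eqref{ode}
and \eqref{id} by $(n-1)/r$ and $(n-1)/r^2$, and the weight $r$ in
Lemma~\ref{order} by $r^{n-1}$. Wirtinger's inequality becomes the
Poincar\'e inequality on $\mathbb S^{n-1}$, whose constant is $n-1$.
Competitors of finite energy are approximated in $H^1\cap L^4$. The analogue
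of Theorem~\ref{plane} is due to Millot--Pisante \cite{MP} and Pisante
\cite{Pisante}. Inequality \eqref{mono} is unchanged.
\end{remark}

\appendix

\section{Minimality of the whole-plane vortex}\label{app}

For completeness we prove Theorem~\ref{plane}. We obtain $V$ as a limit of
minimizers in large disks, a strategy also used in \cite{MP}. The key tool is
Mironescu's Pohozaev identity for the quotient $u/F$ \cite{M96}. We apply it
before passing to the limit, so the behavior of general entire solutions at
infinity is not needed.

We use the known decay $1-F=O(r^{-2})$ and $F'=O(r^{-3})$ as $r\to\infty$;
see \cite{HH} or \cite[Lemma~A.1]{GPS}. Put $q=rF'/F>0$. By \eqref{ode}, the
function $F^2(1-q^2)+\frac12r^2(1-F^2)^2$ has derivative $r(1-F^2)^2$. It
tends to $1$ at infinity, so it is at most $1$. Since $F<1$, this gives
\begin{equation}\label{radial}
 \frac{1+q^2}{2r^2}-\frac14(1-F^2)^2\ge\frac{F^2}{2r^2}.
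\end{equation}

\begin{proof}[Proof of Theorem~\ref{plane}]
Let $\Omega=\Omega_L$ be a disk of radius $L\ge1$, with outer unit normal
$\nu$. Let $u=u_L$ minimize the Ginzburg--Landau energy in $\Omega$ subject
to $u=\nu$ on $\partial\Omega$. By the maximum principle and elliptic
estimates, $u$ is smooth on $\overline\Omega$, $|u|\le1$, and
$|\nabla u|\le C$. Here and below $C$ is independent of $L$. The boundary
value has degree one, so $u$ vanishes somewhere. We translate $\Omega$ so
that $u(0)=0$. On $\partial\Omega$ we then have $r\ge1/C$ and
$0<x\cdot\nu\le r\le2L$, and the tangential derivative of $u$ has modulus
$1/L$. For a $\C$-valued $\varphi$, we write $\varphi\cdot\nabla u$ for the
vector with components $\varphi\cdot\partial_ju$.

\smallskip
\emph{Step 1: the usual Pohozaev identity.} The field
\[
 P=\Big(\frac12|\nabla u|^2+\frac14(1-|u|^2)^2\Big)x-ru_r\cdot\nabla u
\]
has divergence $\frac12(1-|u|^2)^2$. So does the same field formed about the
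center of $\Omega$, and the two therefore have the same flux. Computing the
flux of the latter gives
\begin{equation}\label{poh}
 0\le\int_{\partial\Omega}P\cdot\nu
 =\pi-\frac L2\int_{\partial\Omega}|u_\nu|^2 .
\end{equation}
Splitting $x$ into its normal and tangential parts, we also have
\begin{equation}\label{point}
 P\cdot\nu\le\frac{x\cdot\nu}{2L^2}+\frac rL|u_\nu|
 \le\frac1L+2|u_\nu|\qquad\text{on }\partial\Omega .
\end{equation}

\emph{Step 2: Mironescu's identity.} Away from the origin, $v=u/F$ solves
\[
 \Delta v+\frac{2q}rv_r+\frac v{r^2}+F^2(1-|v|^2)v=0 .
\]
Taking the scalar product with $rv_r$ shows that the field
\[
 T=\Big(\frac12|\nabla v|^2-\frac{|v|^2}{2r^2}
 +\frac14F^2(1-|v|^2)^2\Big)x-rv_r\cdot\nabla v
\]
satisfies
\[
 \dv T=2q|v_r|^2+\frac12(1+q)F^2(1-|v|^2)^2 .
\]
Since $u(0)=0$, the function $v$ is smooth in $(r,\theta)$ up to $r=0$, where
it is a linear combination of $\cos\theta$ and $\sin\theta$. As
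$\delta\to0$, the flux of $T$ through $\partial B_\delta$ therefore tends to
$\frac12\int_0^{2\pi}(|v_\theta|^2-|v|^2)|_{r=0}\dd\theta=0$. Using also
$F<1$ and $q>0$, we get
\begin{equation}\label{mir}
 \int_\Omega\Big(2q|v_r|^2+\frac12(F^2-|u|^2)^2\Big)\dd x
 \le\int_{\partial\Omega}T\cdot\nu .
\end{equation}

\emph{Step 3: the boundary term is at most $CL^{-1/2}$.} Substituting
$F\nabla v=\nabla u-qr^{-2}xu$ into $T$ gives
\[
 F^2T=\Big(\frac12|\nabla u|^2-\frac{(1+q^2)|u|^2}{2r^2}
 +\frac14(F^2-|u|^2)^2\Big)x-(ru_r-qu)\cdot\nabla u .
\]
On $\partial\Omega$ we have $|u|=1$, and both $F^{-2}-1$ and $qF^{-2}$ lie
between $0$ and $Cr^{-2}$. Hence \eqref{radial} and \eqref{point} give
\[
 T\cdot\nu\le\frac{P\cdot\nu+q|u_\nu|}{F^2}-\frac{x\cdot\nu}{2r^2}
 \le P\cdot\nu-\frac{x\cdot\nu}{2r^2}+\frac C{r^2}\Big(\frac1L+|u_\nu|\Big).
\]
Now $\int_{\partial\Omega}x\cdot\nu/(2r^2)=\pi$ because $0\in\Omega$. By
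\eqref{poh}, the first two terms on the right together have nonpositive
integral, and $\|L^{-1}+|u_\nu|\|_{L^2(\partial\Omega)}\le CL^{-1/2}$.
Moreover $\|r^{-2}\|_{L^2(\partial\Omega)}\le C$, since $r\ge1/C$ on
$\partial\Omega$ and the arc $\partial\Omega\cap B_\rho$ has length at most
$2\pi\rho$ for every $\rho$. By the Cauchy--Schwarz inequality, the right
side of \eqref{mir} is at most $CL^{-1/2}$.

\smallskip
\emph{Step 4: the limit $L\to\infty$.} We first claim that
$\operatorname{dist}(0,\partial\Omega_L)\to\infty$. Suppose that this
distance stays below some $D$ along a sequence $L\to\infty$. Then
$|u_L|^2-F^2\ge1-F(D)^2>0$ at a nearest boundary point. The functions
$|u_L|^2-F^2$ are uniformly Lipschitz, so the left side of \eqref{mir} stays
away from zero. This contradicts Step~3.

By elliptic estimates, a subsequence of $u_L$ now converges in
$C^1_{\mathrm{loc}}(\R^2)$ to a map $u_\infty$ with $u_\infty(0)=0$. By
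\eqref{mir} and Step~3, the quotient $u_\infty/F$ has modulus one and does
not depend on $r$. Letting $r\to0$ shows that it equals $Me^{i\theta}$,
where $M=\nabla u_\infty(0)/F'(0)$ is real-linear. Thus $M\in O(2)$ and
$u_\infty=MV$.

Finally, let $w\in C_c^\infty(B_R;\C)$. As soon as $B_R\subset\Omega_L$, the
minimality of $u_L$ gives $\ER(u_L+Mw)\ge\ER(u_L)$. Passing to the limit and
using the invariance of the energy under $M$, we obtain
$\ER(V+w)\ge\ER(V)$.
\end{proof}

\end{document}
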